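\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{setup}[equation]{Setup}
\newtheorem{example}[equation]{Example}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ce}{\coloneqq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Exponential growth of Betti numbers and deviations over dg-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
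Brown and Lyle characterize derived complete intersections, among local dg-algebras with bounded homology, by polynomial growth of Betti numbers. In every other case, we determine the growth of the Betti numbers of the residue field and of the deviations, up to a polynomial factor, on intervals of optimal length. Both have the same exponential rate $\gamma>1$. The $n^{\mathrm{th}}$ deviation is $O(\gamma^n/n)$, and this order is attained on a set of positive lower density. These estimates hold in every characteristic, and those on deviations appear to be new even for local rings. We also characterize derived complete intersections without assuming bounded homology.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian local ring with residue field $\kk$, and let $\beta_n$ be the $n^{\mathrm{th}}$ Betti number of $\kk$ over $R$. The \defi{deviations} $\eps_n$ of $R$ are the nonnegative integers determined by
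\begin{equation}\label{eq:product}
P_\kk(t)\ce\sum_{n\ge0}\beta_nt^n=\prod_{i\ge1}\frac{(1+t^{2i-1})^{\eps_{2i-1}}}{(1-t^{2i})^{\eps_{2i}}}.
\end{equation}
Gulliksen \cite{Gu80} showed that polynomial growth of the $\beta_n$ characterizes complete intersections.

Now let $A$ be a \defi{local dg-algebra}. This means that $A$ is nonnegatively graded and strictly graded commutative, $A_0$ is Noetherian local, $H_0(A)\ne0$, and each $H_i(A)$ is finitely generated over $H_0(A)$. The numbers $\beta_n=\dim_\kk\Tor^A_n(\kk,\kk)$ and $\eps_n$ are defined as before. Following Brown and Lyle, we call $A$ a \defi{derived complete intersection} if the minimal model of its completion over a regular local ring has finitely many variables. Their main result is the following:

\begin{thm}[\cite{BL26} Theorem 1.2]\label{thm:BL}
Suppose $H(A)$ is bounded. Then $A$ is a derived complete intersection exactly when all dg-$A$-modules with finitely generated homology have polynomially bounded Betti numbers.
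\end{thm}

How fast do the $\beta_n$ and $\eps_n$ grow for all other $A$? Set $\gamma\ce\limsup_n\beta_n^{1/n}$. Our main result is:

\begin{thm}\label{thm:main}
Let $A$ be a local dg-algebra with $s\ce\sup\{i: H_i(A)\neq0\}<\infty$ that is not a derived complete intersection. Then $1<\gamma<\infty$, and there are constants $c,C,d>0$ such that:
\begin{enumerate}
\item $c\,\gamma^n\le\beta_n+\dots+\beta_{n+s}\le C\,n^d\gamma^n$ for all $n\gg0$.
\item $c\,\gamma^n/n^d\le\eps_n+\dots+\eps_{n+s}\le C\,\gamma^n/n$ for all $n\gg0$.
\item $\eps_n\ge c\,\gamma^n/n$ for all $n$ in a set of positive lower density.
\item If $P_\kk(t)$ is rational, or if $(1-\gamma t)P_\kk(t)$ is bounded on $[0,1/\gamma)$, then $\eps_n+\dots+\eps_{n+s}\ge c\,\gamma^n/n$ for all $n\gg0$.
\end{enumerate}
One may take $d=12(s+\ell)^3$, where $\ell$ is the embedding dimension of $H_0(A)$.
\end{thm}

In particular, ``polynomially bounded'' may be weakened to ``subexponential'' in Theorem~\ref{thm:BL}. By (3), the upper bound in (2) is sharp for every $A$. The number $s+1$ of summands is also optimal (Example~\ref{ex:window}). For rings, the estimates apply to individual terms:

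\begin{cor}\label{cor:rings}
If a local ring is not a complete intersection, then $c\,\gamma^n/n^d\le\eps_n\le C\,\gamma^n/n$ for $n\gg0$. In particular, $\lim_n\eps_n^{1/n}=\gamma>1$.
\end{cor}

The natural optimal statement is that the conclusion of (4) holds with no hypothesis on $P_\kk(t)$. We have neither a proof of this nor a counterexample.

Let us compare these results with earlier work. For local rings, Avramov \cite{Av84} proved exponential growth of the Betti numbers of $\kk$ and of a subsequence of the deviations, adapting an argument of F\'elix--Halperin--Thomas \cite{FHT82}; see also \cite{Av99}. Our proof that $\gamma>1$ follows theirs. F\'elix--Halperin--Thomas \cite{FHT02} showed that sums of consecutive deviations, over intervals whose length depends on the codepth, grow faster than any polynomial. For rationally hyperbolic finite complexes, they proved that the analogous sums of ranks of homotopy groups have the form $\gamma^{n+o(n)}$ \cite{FHT09}, with explicit error terms in \cite{FHT13}. Boocher--D'Al\`i--Grifo--Monta\~no--Sammartano \cite{BDGMS} proved that $\eps_n\sim b\gamma^n/n$, for an integer $b$, over Golod rings and certain Koszul algebras, using explicit rational Poincar\'e series. We know of no earlier proof of either bound in Corollary~\ref{cor:rings} for arbitrary local rings.

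The hypothesis on $H(A)$ cannot simply be deleted from Theorem~\ref{thm:BL} \cite[Example 5.8]{BL26}. Our second result shows what replaces it. Let $K^A$ be the Koszul complex over $A$ on elements of $A_0$ that lift a minimal generating set of the maximal ideal of $H_0(A)$.

\begin{thm}\label{thm:unbounded}
Let $A$ be any local dg-algebra.
\begin{enumerate}
\item $A$ is a derived complete intersection if and only if both $\beta_n$ and $\dim_\kk H_n(K^A)$ are polynomially bounded.
\item If $H(A)$ is a Noetherian ring and $A$ is not a derived complete intersection, then $1<\gamma<\infty$, and parts (2) and (3) of Theorem~\ref{thm:main} hold for some $s$ and $d$.
\end{enumerate}
\end{thm}

The paper is organized as follows. Section~\ref{sec:prelim} collects background. Section~\ref{sec:trunc} contains the key ingredient: by truncating the cotangent module at a degree $q$, we bound all deviations beyond $q$ in terms of those near $q$. Section~\ref{sec:betti} deduces Theorem~\ref{thm:main}(1) and the lower bound in (2). In Section~\ref{sec:sharp}, we apply the same truncation to quotients of the minimal model, and we combine it with additive combinatorics to finish the proof. Section~\ref{sec:unbounded} proves Theorem~\ref{thm:unbounded}.

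\section{Preliminaries}\label{sec:prelim}

\begin{notation}
For a power series $f=\sum f_it^i$, we set $[f]_{\ge q}\ce\sum_{i\ge q}f_it^i$, and similarly for other inequalities. The symbol $\preceq$ denotes coefficientwise inequality. A graded vector space $W$ has Hilbert series $W(t)$ and graded dual $W^\vee$. The letters $c$ and $C$ denote positive constants that may change from line to line. Unless we say otherwise, they depend only on $A$. We write $f\asymp g$ when $cg\le f\le Cg$.
\end{notation}

\subsection{Minimal models}
By \cite[Theorem 1.4]{BL26}, the completion of $A$ has a minimal model $V=S[X]$. Here $(S,\m_S)$ is a regular local ring, $X$ is a set of polynomial and exterior variables of positive degree, each $X_i$ is finite, and $\del X\subseteq\m_SV+(X)^2$.

If $x\in X_1$ and $\del x\notin\m_S^2$, then $V\to V/(x,\del x)$ is a quasi-isomorphism onto an algebra of the same form. We may therefore assume $\del X_1\subseteq\m_S^2$. Then $\dim S=\ell=\eps_1$, and $|X_{i-1}|=\eps_i$ for $i\ge2$ \cite[Theorem 3.13, Proposition 5.4]{BL26}. The dg-algebra $A$ is a derived complete intersection if and only if $X$ is finite.

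\begin{setup}\label{setup}
Let $F\ce\kk\otimes_SV=\kk[X]$. It is \defi{minimal}, meaning that $\del F\subseteq\m_F^2$ for $\m_F\ce F_{\ge1}$. We have $H(F)\cong H(K^A)$. For $n\ge1$, set
\[
F^{(n)}\ce F/(X_{<n})=\kk[X_{\ge n}],
\]
and let $h_n(t)$ be the Hilbert series of $H(F^{(n)})$. For $1\le n\le n'\le\infty$, let $P_{n,n'}(t)$ be the product of those factors in \eqref{eq:product} whose exponent is $\eps_i$ with $n<i\le n'$. We write $P\ce P_{1,\infty}$, so that $P_\kk=(1+t)^\ell P$.
\end{setup}

\begin{lemma}\label{lem:series}
For $1\le n\le n'<\infty$, we have $h_{n'}\preceq h_nP_{n,n'}$ and $\sum_{n<i\le 2n}\eps_it^i\preceq t(h_n-1)$.
\end{lemma}

\begin{proof}
Let $x$ be a variable of lowest degree in a minimal algebra $B$. Let $h$ and $h'$ be the Hilbert series of $H(B)$ and $H(B/(x))$. The dg-ideal $(x)$ is a shift of $B$ if $|x|$ is even, and a shift of $B/(x)$ if $|x|$ is odd. The long exact sequence gives $h'\preceq(1+t^{|x|+1})h$ in the first case. In the second it gives $h'\preceq h+t^{|x|+1}h'$, so that $h'\preceq h/(1-t^{|x|+1})$. Iterating proves the first inequality.

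For the second, the variables of $F^{(n)}$ of degree less than $2n$ are cycles. They are independent in homology because boundaries are decomposable.
\end{proof}

\subsection{The homotopy Lie algebra}
Set $U\ce\Ext_F(\kk,\kk)$ and $L^i\ce((\m_F/\m_F^2)_{i-1})^\vee$, so that $\dim L^i=\eps_i$ for $i\ge2$. A nonzero $u\in L^i$, with kernel $\mathfrak a_u\subseteq\m_F$, determines an extension $F/\mathfrak a_u$ of $\kk$ by a shift of $\kk$, and hence an element of $U^i$. Let $\theta_u$ be the derivation of the graded algebra $F$ that sends each $x\in X$ to $u(x)$. The following holds in every characteristic. It rests on work of Milnor--Moore, Andr\'e, and Sj\"odin.

\begin{thm}[\cite{Av84} Sections 1 and 4; see also \cite{Av98} Section 10.2]\label{thm:PBW}
This construction embeds $L$ in $U$ as a subspace closed under graded commutators and under squares of elements of odd degree. Given an ordered homogeneous basis of $L$, the ordered monomials in which no element of odd degree is repeated form a basis of $U$. The commutator is dual to the quadratic part of the differential: up to a sign depending on degrees, $[u,v](x)=u(\theta_v(\del x))$.
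\end{thm}

The theorem applies to each $F^{(n)}$ as well. Thus $\Ext_{F^{(n)}}(\kk,\kk)$ is identified with the subalgebra $U_n\subseteq U$ generated by $L^{>n}$, and its Hilbert series is $P_{n,\infty}$.

The \defi{cotangent module} $\Omega$ is the dg-module of K\"ahler differentials of $F$ over $\kk$, shifted so that $dx$ has degree $|x|+1$. It is minimal and semifree on the $dx$, and so $\Ext_F(\Omega,\kk)=L$. The next observation is standard; compare \cite{BI23}.

\begin{lemma}\label{lem:adjoint}
The action of $U$ on $\Ext_F(\Omega,\kk)$ satisfies $u\cdot v=\pm[u,v]$ for homogeneous $u,v\in L$.
\end{lemma}

\begin{proof}
Multiplication by $u$ is the connecting map of the extension $F/\mathfrak a_u$. The derivation $F\to\kk$ corresponding to $v$ lifts to the composite $F\xrightarrow{\theta_v}F\to F/\mathfrak a_u$. The boundary of this lift sends $x$ to $\pm u(\theta_v(\del x))$.
\end{proof}

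\subsection{Sumsets}
For a finite set $T\subseteq\Z$, let $rT$ denote its $r$-fold sumset and $1_T$ its indicator function.

\begin{thm}[see \cite{TV06} Chapters 2 and 6]\label{thm:BSG}
For each $\delta>0$ there is a $K$ with the following property. Every finite nonempty $T_0\subseteq\Z$ with $\|1_{T_0}*1_{T_0}\|_2^2\ge\delta|T_0|^3$ has a subset $T$ such that $|T|\ge|T_0|/K$ and $|rT|\le Kr^K|T|$ for all $r\ge1$.
\end{thm}

Indeed, the Balog--Szemer\'edi--Gowers theorem gives a subset $T$ with $|T|\ge|T_0|/K_0$ and $|2T|\le K_0|T|$, where $K_0$ depends only on $\delta$. The Pl\"unnecke--Ruzsa inequality and Ruzsa's covering lemma give $2T-T\subseteq Z+T-T$ with $|Z|\le K_0^4$. Hence $|rT|\le|(r-1)Z|\,|T-T|\le r^{|Z|}K_0^2|T|$.

\section{Truncations of the cotangent module}\label{sec:trunc}

In Sections~\ref{sec:trunc}--\ref{sec:sharp}, we use Setup~\ref{setup} and assume $A$ is as in Theorem~\ref{thm:main}. Thus $X$ is infinite, $H(F)$ is finite dimensional, and $m\ce\max\{i:H_i(F)\ne0\}$ satisfies $1\le m\le s+\ell$.

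We begin with two results that are known in closely related settings. The first is a case of the mapping theorem of F\'elix--Halperin \cite{FH82}. The second is proved for spaces and local rings in \cite{FHT02}, using the notion of depth from \cite{FHJLT}. We include proofs that work for dg-algebras in every characteristic.

\begin{lemma}\label{lem:mapping}
Every cycle in $\m_{F^{(n)}}^{m+1}$ is a boundary of $F^{(n)}$. Consequently, $h_n\preceq(1+\sum_{i>n}\eps_it^{i-1})^m$.
\end{lemma}

\begin{proof}
Consider the following property of a minimal algebra $B$: some quasi-isomorphism of graded commutative dg-algebras $\sigma\colon B\to D$ vanishes on $\m_B^{m+1}$. The truncation $F\to\tau_{\le m}F$ shows that $F$ has this property. We check that it passes from $B$ to $B/(x)$, where $x$ is a variable of lowest degree.

Adjoin an exterior or divided power variable $y$ with $\del y=x$. The surjection $B\langle y\rangle\to B/(x)$ is a quasi-isomorphism, so it has a dg-algebra section $\iota$ \cite[Proposition 2.1.9]{Av98}. We claim that $\iota(z)\in\m_BB\langle y\rangle$ for each variable $z$. Write $\iota(z)=ay^{(j)}+w$ with $a\in\kk$, $j\ge1$, and $w\in\m_BB\langle y\rangle$. By induction on $|z|$, the element $\del\iota(z)=\iota(\del z)$ lies in $\m_B^2B\langle y\rangle$. So does $\del w$, and hence so does $axy^{(j-1)}$. This forces $a=0$. The quasi-isomorphism
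\[
B/(x)\xrightarrow{\iota}B\langle y\rangle\to D\otimes_BB\langle y\rangle
\]
therefore vanishes on $\m_{B/(x)}^{m+1}$.

This proves the first assertion. It follows that $H(F^{(n)})$ embeds in the homology of $F^{(n)}/\m_{F^{(n)}}^{m+1}$, which gives the second.
\end{proof}

\begin{lemma}\label{lem:center}
There is an integer $n_0$ such that no nonzero homogeneous element of $L^{>n_0}$ commutes with all of $L^{\le n_0}$.
\end{lemma}

\begin{proof}
We first show that $\Tor^U(\kk,U^\vee)\ne0$. Let $G$ be the minimal semifree resolution of $\kk$ over $F$, and set $T\ce\Hom_F(G,G)$, so that $H(T)=U$. Consider the exact functor
\[
\Phi(M)\ce G^\vee\otimes^{\mathbf L}_T(G\otimes_FM)
\]
on the derived category of $F$. We have $H(G^\vee)=\kk$ and $H(G\otimes_F\kk)\cong U^\vee$. If $\Tor^U(\kk,U^\vee)=0$, then the Eilenberg--Moore spectral sequence gives $\Phi(\kk)\simeq0$. Since $H(F)$ is finite dimensional, $F$ is finitely built from $\kk$, and so $\Phi(F)\simeq0$. This is impossible, because the dual of $\Phi(F)$ is $\mathbf R\!\Hom_T(G,G)$.

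Fix a nonzero $\omega\in\Tor^U(\kk,U^\vee)$. A bar cycle representing $\omega$ involves finitely many elements of $U$. Hence $\omega$ comes from $\Tor^{U'}(\kk,U^\vee)$, where $U'$ is the subalgebra generated by $L^{\le n}$ for some $n$.

Suppose the lemma fails. We can then recursively choose nonzero $z_1,z_2,\ldots\in L$ of increasing degrees, each commuting with $U'$ and with its predecessors. Replacing $z_j$ by $z_j^2$ at each step if necessary, we may assume that $z_j^2=0$ whenever $|z_j|$ is odd. Let $Z_j$ be the polynomial or exterior algebra on $z_j$. By Theorem~\ref{thm:PBW}, the $z_j$ generate a subalgebra $Z=\bigotimes_jZ_j$ over which $U$ is free. So $U^\vee$ is a direct sum of shifts of $Z^\vee$.

The space $\Tor^Z(\kk,Z^\vee)$ is the colimit of the spaces $\bigotimes_{i\le j}\Tor^{Z_i}(\kk,Z_i^\vee)$. The transition map tensors with the class of the augmentation of $Z_{j+1}$ in $\kk\otimes_{Z_{j+1}}Z_{j+1}^\vee$. This class is zero, because the augmentation lies in $z_{j+1}Z_{j+1}^\vee$. Therefore $\Tor^Z(\kk,U^\vee)=0$, and change of rings gives $\Tor^{U'\otimes Z}(\kk,U^\vee)=0$. The inclusion $U'\to U$ factors through the graded tensor product $U'\otimes Z$. Hence $\omega=0$, a contradiction.
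\end{proof}

We fix such an $n_0$ from now on. Briggs--Iyengar \cite{BI23} use the action of the homotopy Lie algebra to show that truncations of the cotangent complex cannot be perfect. The next two results are a quantitative form of that idea.

\begin{lemma}\label{lem:cut}
Let $M$ be a minimal semifree dg-$F^{(n)}$-module whose basis spans a nonnegatively graded space $W$ of finite type. Let $E$ be a $U_n$-submodule of $\Ext_{F^{(n)}}(M,\kk)$ generated in degrees less than $q$. Then
\[
[E(t)]_{>q}\preceq t\,\big[h_n\cdot[W(t)]_{\le q}\big]_{\ge q}\,P_{n,\infty}.
\]
\end{lemma}

\begin{proof}
All Ext groups are taken over $F^{(n)}$. Set $\overline M\ce M/(M_{\ge q}+\del M_q)$. Every class of degree less than $q$ factors through $\overline M$. Thus $E$ lies in the image of the $U_n$-linear map $\Ext(\overline M,\kk)\to\Ext(M,\kk)$.

Let $M'\subseteq M$ be the dg-submodule generated by $W_{\le q}$, and let $N$ be the kernel of the surjection $M'\to\overline M$. We have $H_i(N)=H_i(M')$ for $i\ge q$, and $H_i(N)=0$ otherwise. So the Hilbert series of $H(N)$ is bounded by $[h_n\cdot[W(t)]_{\le q}]_{\ge q}$. Filtering $N$ by its smart truncations bounds the Hilbert series of $\Ext(N,\kk)$ by that of $H(N)$ times $P_{n,\infty}$. Finally, $\Ext^j(M',\kk)=0$ for $j>q$, so that $\Ext^{j-1}(N,\kk)\to\Ext^j(\overline M,\kk)$ is surjective for such $j$.
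\end{proof}

\begin{prop}\label{prop:cut}
For each $n\ge1$, there is a series $E=\sum E_jt^j$ with nonnegative coefficients such that, with $C$ independent of $n$:
\begin{enumerate}
\item $\eps_j\le C(E_{j+1}+\dots+E_{j+n_0})$ for all $j>\max\{n,n_0\}$.
\item $[E]_{>q}\preceq t\,[h_nW]_{\ge q}\,P_{n,\infty}$ for all $q>n_0$. Here $W$ is the sum of the $\eps_it^i$ over those $2\le i\le q$ with $i\le n_0$ or $i>n$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be the Hilbert series of $U_n\cdot L^{\le n_0}\subseteq L$. This module contains $[L^{>n},L^{\le n_0}]$ by Lemma~\ref{lem:adjoint}. Bracketing with a basis of $L^{\le n_0}$ is injective on $L^j$ for $j>n_0$, which proves (1).

In $F^{(n)}\otimes_F\Omega$, the elements $dx$ with $|x|<n$ are cycles. Let $M$ be the quotient by the submodule generated by those with $n_0\le|x|<n$. Then $M$ is minimal and semifree, and $\Ext_{F^{(n)}}(M,\kk)$ is the $U_n$-submodule $L^{\le n_0}+L^{>n}$ of $L$. Lemma~\ref{lem:cut} now gives (2).
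\end{proof}

The following lemma lets us replace intervals of length $m+1$ by intervals of length $s+1$. A similar length count for Betti numbers appears in \cite[Section 2]{Ki26}.

\begin{lemma}\label{lem:window}
For $n>n_0$, we have $\eps_n\le C(\eps_{n+1}+\dots+\eps_{n+s+1})$. Hence, for each $r$, there is a constant $C_r$ such that $\eps_{n-r}+\dots+\eps_n\le C_r(\eps_n+\dots+\eps_{n+s})$ for $n\gg0$.
\end{lemma}

\begin{proof}
Set $A'\ce\tau_{\le s}V$, and let $K$ be the Koszul resolution of $\kk$ over $S$. For $j\gg0$, the dg-$V$-submodule $J\ce\sum_i\m_S^{j-i}(K_i\otimes_SA')$ of $K\otimes_SA'$ is acyclic. This follows by applying \cite[Lemma 4.1.6]{Av98} to each of $A'_0,\dots,A'_s$.

The dg-module $\overline A\ce A'/\m_S^jA'$ has finite length and is concentrated in degrees $0,\dots,s$. It maps to $(K\otimes_SA')/J\simeq K\otimes_SV\simeq F$, compatibly with augmentations. Thus $\overline A\to\kk$ factors through $F$ in the derived category of $V$.

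Let $\Omega_V$ be the shifted module of differentials of $V$ over $S$, so that $F\otimes_V\Omega_V=\Omega$. A class in the image of $\Ext_V(\Omega_V,\overline A)\to L$ comes from $\Ext_F(\Omega,F)$, and so it is annihilated by $U^{>0}$. By Lemmas~\ref{lem:adjoint} and~\ref{lem:center}, this image is zero in degrees $n>n_0$. In other words, the surjection $\Hom_V(\Omega_V,\overline A)^n\to L^n$ kills all cocycles. Therefore
\[
\eps_n\le\operatorname{length}\Hom_V(\Omega_V,\overline A)^{n+1}\le\operatorname{length}(\overline A)\,(\eps_{n+1}+\dots+\eps_{n+s+1}).
\]
The second assertion follows by induction on $r$.
\end{proof}

\section{Exponential growth of Betti numbers}\label{sec:betti}

Let $\rho=1/\gamma$ be the common radius of convergence of $P_\kk$ and $P$. Since $X$ is infinite, $\rho\le1$. By \eqref{eq:product}, $\rho$ is also the radius of convergence of $\sum\eps_it^i$, as Babenko \cite{Ba80} observed. We set
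\[
a_i\ce\eps_i\rho^i.
\]
The next lemma is a familiar type of submultiplicativity argument; compare \cite{An82} and \cite[Section 3]{Ki26}.

\begin{lemma}\label{lem:betti}
We have $\rho>0$ and $P(\rho)=\infty$. Moreover, $\beta_n+\dots+\beta_{n+s}\ge c\,\gamma^n$ for $n\gg0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut} to the minimal resolution of $\kk$ over $F$, with $E=U$. For $q\ge1$, this gives $P\preceq[P]_{\le q}+fP$, where $f\ce t[h_1\cdot[P]_{\le q}]_{\ge q}$ is a polynomial with no constant term. Thus $P\preceq[P]_{\le q}/(1-f)$. It follows that $\rho>0$. It also follows that $f(\rho)\ge1$, since otherwise $P$ would converge beyond $\rho$.

Write $P=\sum p_it^i$. As $h_1$ has degree $m$, we obtain $\sum_{i=q-m}^qp_i\rho^i\ge c$ for all $q$. So $P(\rho)=\infty$. Finally, $\beta_n+\dots+\beta_{n+s}\ge p_{n-\ell}+\dots+p_{n+s}$, and $m\le s+\ell$.
\end{proof}

We next give a weighted form of the doubling argument of \cite{FHT82,Av84}.

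\begin{prop}\label{prop:dyadic}
For all $n\ge1$, we have $\sum_{n<i\le2n}a_i\le8m^3$. Moreover, $\rho<1$.
\end{prop}

\begin{proof}
Fix $0<t<\rho$, set $w_n\ce\sum_{n<i\le2n}\eps_it^i$, and suppose $w_n\ge8m^3$. Let $Z$ be the set of variables with $n\le|x|<2n$, and set $v\ce\sum_{x\in Z}t^{|x|}=w_n/t$. Let $\pi\colon F^{(n)}\to\kk[Z]$ be the map of graded algebras that kills the other variables.

The elements of $Z$ are cycles. So the image of $\pi\del$ lies in the ideal generated by the decomposable elements $\pi\del x$ with $|x|\ge2n$. By Lemma~\ref{lem:mapping}, this image contains all monomials of length $m+1$ in $Z$. These monomials are therefore spanned by the components of length $m+1$ of the products $\mu\cdot\pi\del x$, where $\mu$ is a monomial of length at most $m-1$ and $2n<|x|+1\le2(m+1)n$. Such a product has degree $|\mu|+|x|-1$. Comparing Hilbert series, we get
\[
t^2\Sigma_{m+1}\le\Sigma_{\le m-1}\cdot(w_{2n}+w_{4n}+\dots+w_{2^mn}),
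\]
where $\Sigma_{m+1}$ and $\Sigma_{\le m-1}$ are the sums of $t^{|\mu|}$ over monomials of the indicated lengths.

Counting only squarefree monomials gives
\[
\Sigma_{m+1}\ge\frac{v(v-1)\cdots(v-m)}{(m+1)!}\ge\frac{v^{m+1}}{2(m+1)!}.
\]
As series in $z$, we have $(1-z)^{-1}\prod_{x\in Z}(1-t^{|x|}z)^{-1}\preceq(1-z)^{-1-v}$, as one sees by taking logarithms. Hence
\[
\Sigma_{\le m-1}\le\frac{(v+1)\cdots(v+m-1)}{(m-1)!}\le\frac{2v^{m-1}}{(m-1)!}.
\]
It follows that $w_{2^jn}\ge w_n^2/(8m^3)\ge8m^3$ for some $1\le j\le m$. Repeating the argument shows that $\sum\eps_it^i$ diverges, a contradiction. Letting $t\to\rho$ proves the first assertion.

If $\rho=1$, then each interval $(n,2n]$ contains at most $8m^3$ indices with $\eps_i\ne0$. But there are infinitely many such indices, and they have bounded gaps by Lemma~\ref{lem:window}. So $\rho<1$.
\end{proof}

Fix $\rho'$ with $\rho<\rho'<\sqrt\rho$. Since $\sum\eps_i(\rho')^{2i}$ converges, taking logarithms gives
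\begin{equation}\label{eq:log}
P_{n,n'}(t)\asymp\exp\Big(\sum_{n<i\le n'}\eps_it^i\Big),
\end{equation}
uniformly in $n$, $n'$, and $0\le t\le\rho'$. By Proposition~\ref{prop:dyadic}, the sums $\sum_{i\le n}ia_i/n$ and $\sum_{i>n}a_ie^{-i/n}$ are bounded, and $\sum_{i\le n}a_i\le12m^3\log n+C$. With $d\ce12(s+\ell)^3$, we conclude that
\begin{equation}\label{eq:poly}
P(\rho e^{-1/n})\asymp P_{1,n}(\rho)\le Cn^d.
\end{equation}
Thus $\beta_n\rho^n\le e\,P_\kk(\rho e^{-1/n})\le Cn^d$. Together with Lemma~\ref{lem:betti}, this proves Theorem~\ref{thm:main}(1). The lower bound in Theorem~\ref{thm:main}(2) follows from \eqref{eq:poly} and the next result.

\begin{thm}\label{thm:lower}
For $n\gg0$, we have $\eps_n+\dots+\eps_{n+s}\ge c\,\gamma^n/P(\rho e^{-1/n})$.
\end{thm}

\begin{proof}
Let $q\gg0$, and set $\lambda(t)\ce\sum_{j>q}\eps_jt^j$. We have $\lambda(\rho/2)<1$, while $\lambda(\rho)=\infty$ by Lemma~\ref{lem:betti} and \eqref{eq:log}. Choose $t\in(\rho/2,\rho)$ with $\lambda(t)=1$. By \eqref{eq:log}, $P(t)\le CP_{1,q}(\rho)$. Proposition~\ref{prop:cut} with $n=1$ gives
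\[
1=\lambda(t)\le C[E]_{>q}(t)\le C(a_{q-m}+\dots+a_q)P(t)\le C(a_{q-m}+\dots+a_q)P_{1,q}(\rho).
\]
Now apply Lemma~\ref{lem:window} and \eqref{eq:poly}.
\end{proof}

\section{The order of growth of the deviations}\label{sec:sharp}

Proposition~\ref{prop:dyadic} shows that $a_i=O(1/i)$ on average. To prove this for every $i$, we bound the homology of $F^{(4n)}$ by a convolution involving earlier deviations, and we show that this convolution has a smoothing effect.

Set $\rho_n\ce\rho e^{1/n}$. Fix a power of two $n_1>\max\{n_0,8\}$ with $\rho_{n_1}\le\rho'$. By a \defi{scale}, we mean a power of two that is at least $n_1$. By \eqref{eq:log} and Proposition~\ref{prop:dyadic}, $P_{n,5n}(\rho_n)\le C$ for all scales $n$.

\begin{lemma}\label{lem:tails}
We have $h_n(\rho_n)\le C$ for all scales $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:series}, each $h_n(\rho_n)$ is finite, and $h_{2n}(\rho_n)\le Ch_n(\rho_n)$. Splitting $h_{2n}$ at degree $2\lambda n$ gives
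\[
h_{2n}(\rho_{2n})\le e^\lambda[h_{2n}]_{\le2\lambda n}(\rho)+e^{-\lambda}h_{2n}(\rho_n).
\]
By Lemma~\ref{lem:mapping} and Proposition~\ref{prop:dyadic}, the first term is at most a constant $C_\lambda$ independent of $n$. For a large fixed $\lambda$, we obtain $h_{2n}(\rho_{2n})\le C_\lambda+\frac12h_n(\rho_n)$. The result follows.
\end{proof}

\begin{lemma}\label{lem:spread}
For every scale $n$ and integer $q\ge n$, we have
\[
\sum_{q<j\le q+4n}a_j\le Ce^{-q/n}+C\sum_{n<i\le q}a_ie^{-(q-i)/n}.
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:cut}, the left side is at most
\[
C\sum_{q<j\le q+5n}E_j\rho^j\le C\,[h_nW]_{\ge q}(\rho)\,P_{n,5n}(\rho).
\]
The last factor is bounded. For each term $\eps_it^i$ of $W$, Lemma~\ref{lem:tails} gives $[h_n]_{\ge q-i}(\rho)\le Ce^{-(q-i)/n}$. The terms with $i\le n_0$ contribute at most $Ce^{-q/n}$.
\end{proof}

Let $\mu_N\colon\Z\to\R$ be given by $\mu_N(i)=a_i$ for $N<i\le2N$, and by zero elsewhere. Write $\langle\theta\rangle$ for the distance from $\theta$ to the nearest integer. We now show that $\mu_N$ cannot concentrate near a sparse arithmetic progression.

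\begin{lemma}\label{lem:bohr}
For each $\eta>0$, there is an integer $R\ge2$ with the following property. For every $N$, there is a set $\Theta\subseteq\R/\Z$ of measure at most $2R/N$ such that
\[
\sum_{\langle i\theta-\theta_0\rangle\le R^{-2}}\mu_N(i)\le\eta\qquad\text{for all }\theta\notin\Theta\text{ and all }\theta_0.
\]
\end{lemma}

\begin{proof}
Let $R$ be large. Let $\Theta$ be the set of $\theta$ with $\langle l\theta\rangle<1/N$ for some $1\le l\le R$. Fix $\theta\notin\Theta$ and $\theta_0$, and let $\sigma$ be the sum in question.

By Dirichlet's approximation theorem, there is an $l\le R$ such that $p\ce1/\langle l\theta\rangle$ lies in $[R,N]$. Each $i$ contributing to $\sigma$ satisfies $\langle il\theta-l\theta_0\rangle\le1/R$. It therefore lies within $p/R$ of a fixed real progression $y_0+p\Z$. Let $Y$ be the set of terms of this progression in $[N/2,3N]$, so that $|Y|\le4N/p$.

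Let $n$ be a scale with $p/R\le n\le p/8$. Applying Lemma~\ref{lem:spread} with $q=\lfloor y\rfloor-2n$ for each $y\in Y$ gives
\begin{equation}\label{eq:sigma}
\sigma\le C\sum_{y\in Y}\Big(e^{-y/n}+\sum_{n<i\le y-2n}a_ie^{-(y-i)/n}\Big).
\end{equation}
There are at least $\log_2(R/8n_1)-1$ such scales. We claim that the sum of the right side of \eqref{eq:sigma} over all of them is at most a constant independent of $R$.

By Proposition~\ref{prop:dyadic}, the terms $e^{-y/n}$ and the terms with $i\le N/4$ contribute at most
\[
C(N/n)(1+\log(N/n))e^{-N/4n}
\]
at scale $n$. The sum of this over powers of two $n\le N$ is bounded.

Now fix $i$ with $N/4<i\le3N$. Fix $y>i$, and set $u\ce y-i$. The sum of $e^{-u/n}$ over powers of two $n\le\min\{u/2,p\}$ is at most
\[
e^{-u/2p}\sum_{n\le u/2}e^{-u/2n}\le Ce^{-u/2p}.
\]
The points of $Y$ are spaced $p$ apart, so the total coefficient of $a_i$ is bounded. Since $\sum_{N/4<i\le3N}a_i\le C$, the claim follows. Thus $\sigma\le C/\log R$ for large $R$.
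\end{proof}

The next proof follows the $\ell^2$-flattening method of Bourgain--Gamburd \cite{BG08}.

\begin{lemma}\label{lem:flat}
For each $\eta>0$, there is a $C_\eta$ such that $\|\mu_N*\mu_N\|_2\le\eta\|\mu_N\|_2+C_\eta N^{-1/2}$ for all $N$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\eta$. Write $\mu\ce\mu_N$, $b\ce\|\mu\|_2^2$, and $D\ce8m^3$, so that $\|\mu\|_1\le D$. Assume $\|\mu*\mu\|_2>\eta\sqrt b$. Since $\|\mu*\mu\|_2\le D\sqrt b$, it suffices to show $b\le C/N$.

Write $\mu=\mu_-+\mu_0+\mu_+$, according to whether $\mu(i)$ lies below, in, or above the interval $[\delta b,b/\delta]$. We have $\|\mu_-\|_2^2\le\delta Db$ and $\|\mu_+\|_1\le\delta$. Young's inequality gives
\[
\|\mu*\mu-\mu_0*\mu_0\|_2\le(2D\sqrt{\delta D}+2\delta)\sqrt b.
\]
Fix $\delta$ so small that the right side is at most $\eta\sqrt b/2$. The support $T_0$ of $\mu_0$ then satisfies
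\[
|T_0|\le\frac{D}{\delta b}\qquad\text{and}\qquad|T_0|^3\ge\|1_{T_0}*1_{T_0}\|_2^2\ge\frac{\delta^4\eta^2}{4b^3}.
\]
Theorem~\ref{thm:BSG} yields a set $T\subseteq T_0$ with $|T|\asymp1/b$ and $|rT|\le Kr^K|T|$ for all $r$. The uniform probability measure $\nu$ on $T$ satisfies $\nu\le C_1\mu$ for a constant $C_1$, because $\mu\ge\delta b$ on $T$.

Take $R$ and $\Theta$ from Lemma~\ref{lem:bohr}, with $1/(2C_1)$ in place of $\eta$. For $\theta\notin\Theta$ and a suitable $\theta_0$, the Fourier transform of $\nu$ satisfies
\[
|\widehat\nu(\theta)|=\sum_i\nu(i)\cos2\pi(i\theta-\theta_0)\le\tfrac12+\tfrac12\cos(2\pi R^{-2})\eqqcolon\kappa<1.
\]
The convolution power $\nu^{*r}$ is a probability measure on $rT$. By Cauchy--Schwarz and Parseval,
\[
\frac1{Kr^K|T|}\le\|\nu^{*r}\|_2^2=\int_{\R/\Z}|\widehat\nu|^{2r}\le\frac{2R}N+\frac{\kappa^{2r-2}}{|T|}.
\]
Choose $r$ with $\kappa^{2r-2}\le1/(2Kr^K)$; this choice is independent of $N$. Then $1/|T|\le C/N$, and so $b\le C/N$.
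\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to prove the upper bound in (2), and parts (3) and (4). For a scale $n$, set
\[
g_n\ce h_n-1,\qquad\Lambda_n\ce\sum_{n<i\le2n}\eps_it^i,\qquad\Lambda\ce\Lambda_n+\Lambda_{2n},\qquad f\ce\Lambda+g_n.
\]
We claim that
\begin{equation}\label{eq:conv}
g_{4n}\preceq[g_n]_{\ge4n}+\Lambda fP_{n,4n}.
\end{equation}
The left side vanishes in degrees below $4n$. Since $P_{n,4n}\preceq1+\Lambda P_{n,4n}$, Lemma~\ref{lem:series} gives
\[
h_{4n}\preceq(1+g_n)P_{n,4n}\preceq1+\Lambda+g_n+\Lambda fP_{n,4n}.
\]
This proves \eqref{eq:conv} in degrees above $4n$, where $1+\Lambda$ vanishes. The coefficient of $t^{4n}$ in $g_{4n}$ is $\eps_{4n+1}$, which is at most the same coefficient of $h_{4n-1}$. The same computation applies to $h_{4n-1}\preceq h_nP_{n,4n-1}$, with $[\Lambda]_{<4n}$ in place of $\Lambda$. This proves the claim.

For $p\in\{1,2,\infty\}$ and a series $u=\sum u_it^i$, define $\|u\|_{p,n}\ce n^{1-1/p}\|(u_i\rho_n^i)_i\|_p$. We have $\|u\|_{p,2n}\le2\|u\|_{p,n}$. Young's inequality, Cauchy--Schwarz, and Parseval give
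\[
\|uv\|_{p,n}\le\|u\|_{1,n}\|v\|_{p,n},\qquad\|uv\|_{\infty,n}\le\|u\|_{2,n}\|v\|_{2,n},\qquad\|uv\|_{2,n}^2\le\|u^2\|_{2,n}\|v^2\|_{2,n}.
\]
Set $x_p(n)\ce\|g_n\|_{p,n}$ and $y_p(n)\ce\max\{x_p(n),x_p(2n)\}$. By Lemma~\ref{lem:tails}, these numbers are finite, and $y_1$ is bounded. By Lemma~\ref{lem:series}, $\|\Lambda_n\|_{p,n}\le x_p(n)$. Hence $\|\Lambda\|_{p,4n}\le\|f\|_{p,4n}\le10y_p(n)$. For $i\ge4n$ we have $\rho_{4n}^i\le e^{-3}\rho_n^i$, and $4e^{-3}<1/4$. So \eqref{eq:conv} implies
\begin{equation}\label{eq:rec}
x_p(4n)\le\tfrac14x_p(n)+C\|\Lambda f\|_{p,4n}.
\end{equation}

We first take $p=2$. Lemma~\ref{lem:flat} gives $\|\Lambda_{n'}^2\|_{2,4n}\le C(\eta y_2(n)+C_\eta)$ for $n'\in\{n,2n\}$, with $C$ independent of $\eta$. Also, $\|f^2\|_{2,4n}\le Cy_2(n)$. Therefore
\[
x_2(4n)\le\tfrac14y_2(n)+C\sqrt{y_2(n)(\eta y_2(n)+C_\eta)}.
\]
For a small fixed $\eta$, the right side is at most $\frac12y_2(n)$ plus a constant. Thus $x_2$ is bounded.

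Taking $p=\infty$ in \eqref{eq:rec} now gives $x_\infty(4n)\le\frac14x_\infty(n)+Cy_2(n)^2$, so $x_\infty$ is bounded as well. For $n<i\le2n$, we conclude that $a_i\le x_\infty(n)/n\le C/i$. This completes the proof of (2).

For (3), take $p=1$ in \eqref{eq:rec} to obtain
\begin{equation}\label{eq:one}
x_1(4n)\le\tfrac14x_1(n)+C\Lambda(\rho)y_1(n).
\end{equation}
Since $\Lambda(\rho)\le2y_1(n)$, there is a $\delta>0$ such that $y_1(n)\le\delta$ implies $x_1(4n)\le y_1(n)/2$. If $y_1(n)\le\delta$ held at some scale, then $y_1(2^jn)$ would decay geometrically in $j$. So $\sum a_i$ would converge, contrary to $P(\rho)=\infty$. Hence $y_1(n)>\delta$ at every scale. As $y_1$ is bounded, iterating \eqref{eq:one} gives
\[
\delta<y_1(4^rn)\le C4^{-r}+C\sum_{n<i\le2\cdot4^rn}a_i.
\]
For a large fixed $r$, the last sum is therefore at least $c$ at every scale $n$. Each of its terms is at most $C/n$. So a fixed positive proportion of its terms satisfy $a_i\ge c/i$, for a smaller $c$. This proves (3).

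We turn to (4). If $(1-\gamma t)P_\kk(t)$ is bounded, then $P(\rho e^{-1/n})\le Cn$, and Theorem~\ref{thm:lower} applies. Suppose instead that $P$ is rational. The function $tP'/P$ has only simple poles, none of them in $|t|<\rho$. It differs from $\sum i\eps_it^i$ by a function analytic in $|t|<\sqrt\rho$. Thus $na_n=\varphi(n)+o(1)$ for a real trigonometric polynomial $\varphi$. By (3), $\varphi$ takes a positive value at some integer. Being almost periodic, it exceeds half of that value on a set of integers with bounded gaps. Lemma~\ref{lem:window} finishes the proof.
\end{proof}

\begin{example}\label{ex:window}
Let $A$ be the trivial extension of $\kk$ by a two-dimensional space in degree $s$. Then $P_\kk(t)=1/(1-2t^{s+1})$, so $\beta_n=\eps_n=0$ unless $s+1$ divides $n$. The sums in Theorem~\ref{thm:main} therefore cannot be shortened. When $s=0$, the $r$-fold tensor power of $A$ has $P_\kk(t)=(1-2t)^{-r}$. So the polynomial factor in Theorem~\ref{thm:main}(1) cannot be removed.
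\end{example}

\section{Extending beyond bounded homology}\label{sec:unbounded}

We keep Setup~\ref{setup}, but now $A$ is an arbitrary local dg-algebra.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
We first prove (1). If $X$ is finite, then $\dim_\kk F_n$ and $\beta_n$ are polynomially bounded. Conversely, suppose the coefficients of $P_\kk$ and $h_1$ are polynomially bounded. Then \eqref{eq:product} has only finitely many factors in its denominator \cite[Lemma 5.6]{BL26}, so $X$ has finitely many variables of odd degree. For $n\gg0$, the algebra $F^{(n)}$ is thus a polynomial ring with zero differential. Its Hilbert series $h_n\preceq h_1P_{1,n}$ has polynomially bounded coefficients by Lemma~\ref{lem:series}. Hence $F^{(n)}$ has finitely many variables, and $X$ is finite.

For (2), the algebra $H(F)\cong H(K^A)$ is a finitely generated $H(A)$-module. It is therefore Noetherian, and so it is a finitely generated $\kk$-algebra. Let $z_1,\dots,z_r$ be cycles representing its generators of positive even degree. Adjoin exterior variables to form
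\[
F'\ce F[w_1,\dots,w_r:\del w_i=z_i^2].
\]
This algebra is minimal. Its homology is finitely generated over the polynomial ring on the $z_i^2$ and is annihilated by them, so it is finite dimensional. The deviations of $F'$ and $A$ agree in large degrees. In particular, the two algebras have the same $\gamma$. Now apply Theorem~\ref{thm:main} to $F'$.
\end{proof}

Polynomial growth of homology suffices in Theorem~\ref{thm:unbounded}(1), but it does not suffice in (2):

\begin{example}
Let $\kk$ have characteristic zero. Let $A$ be the exterior algebra on $x_1,x_2,\dots$, where $|x_n|=2n-1$ and
\[
\del x_n=\sum_{i<j,\ i+j=n}(j-i)x_ix_j.
\]
This is a regrading of the cochain complex of the positive part of the Witt algebra. By Goncharova's theorem \cite{Go73}, the $q^{\mathrm{th}}$ cohomology of that Lie algebra is two-dimensional for $q\ge1$, with weights $(3q^2\pm q)/2$. These classes have degrees $3q^2$ and $3q^2-2q$ in $A$. So $\dim_\kk H_n(A)\le1$ for all $n$. On the other hand, $P_\kk(t)=\prod_{n\ge1}(1-t^{2n})^{-1}$, so $\beta_{2n}$ is the number of partitions of $n$. The Betti numbers thus grow faster than any polynomial, while $\gamma=1$.
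\end{example}

\begin{thebibliography}{BDGMS16}

\bibitem[Ani82]{An82} D. J. Anick, \emph{The smallest singularity of a Hilbert series}, Math. Scand. \textbf{51} (1982).

\bibitem[Avr84]{Av84} L. L. Avramov, \emph{Local algebra and rational homotopy}, Ast\'erisque \textbf{113--114} (1984), 15--43.

\bibitem[Avr98]{Av98} L. L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math., vol. 166, Birkh\"auser, 1998, 1--118.

\bibitem[Avr99]{Av99} L. L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. (2) \textbf{150} (1999), 455--487.

\bibitem[Bab80]{Ba80} I. K. Babenko, \emph{On analytic properties of the Poincar\'e series of loop spaces}, Mat. Zametki \textbf{27} (1980).

\bibitem[BDGMS16]{BDGMS} A. Boocher, A. D'Al\`i, E. Grifo, J. Monta\~no, and A. Sammartano, \emph{On the growth of deviations}, Proc. Amer. Math. Soc. \textbf{144} (2016); arXiv:1504.01066.

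\bibitem[BG08]{BG08} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $\mathrm{SL}_2(\mathbb F_p)$}, Ann. of Math. (2) \textbf{167} (2008), 625--642.

\bibitem[BI23]{BI23} B. Briggs and S. B. Iyengar, \emph{Rigidity properties of the cotangent complex}, J. Amer. Math. Soc. \textbf{36} (2023); arXiv:2010.13314.

\bibitem[BL26]{BL26} M. K. Brown and J. Lyle, \emph{Derived complete intersections and polynomial growth of Betti numbers over dg-algebras}, arXiv:2605.11105 (2026).

\bibitem[FH82]{FH82} Y. F\'elix and S. Halperin, \emph{Rational L.-S. category and its applications}, Trans. Amer. Math. Soc. \textbf{273} (1982).

\bibitem[FHJLT88]{FHJLT} Y. F\'elix, S. Halperin, C. Jacobsson, C. L\"ofwall, and J.-C. Thomas, \emph{The radical of the homotopy Lie algebra}, Amer. J. Math. \textbf{110} (1988), 301--322.

\bibitem[FHT82]{FHT82} Y. F\'elix, S. Halperin, and J.-C. Thomas, \emph{The homotopy Lie algebra for finite complexes}, Publ. Math. IH\'ES \textbf{56} (1982), 179--202.

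\bibitem[FHT02]{FHT02} Y. F\'elix, S. Halperin, and J.-C. Thomas, \emph{Growth and Lie brackets in the homotopy Lie algebra}, Homology Homotopy Appl. \textbf{4} (2002), no. 2, 219--225.

\bibitem[FHT09]{FHT09} Y. F\'elix, S. Halperin, and J.-C. Thomas, \emph{Exponential growth and an asymptotic formula for the ranks of homotopy groups of a finite 1-connected complex}, Ann. of Math. (2) \textbf{170} (2009), 443--464.

\bibitem[FHT13]{FHT13} Y. F\'elix, S. Halperin, and J.-C. Thomas, \emph{The ranks of the homotopy groups of a finite dimensional complex}, Canad. J. Math. \textbf{65} (2013).

\bibitem[Gon73]{Go73} L. V. Goncharova, \emph{The cohomologies of Lie algebras of formal vector fields on the line}, Funct. Anal. Appl. \textbf{7} (1973).

\bibitem[Gul80]{Gu80} T. H. Gulliksen, \emph{On the deviations of a local ring}, Math. Scand. \textbf{47} (1980), 5--20.

\bibitem[Kim26]{Ki26} K. Kimura, \emph{On some problems concerning the growth of Betti numbers}, arXiv:2610.29309 (2026).

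\bibitem[TV06]{TV06} T. Tao and V. H. Vu, \emph{Additive combinatorics}, Cambridge Stud. Adv. Math., vol. 105, Cambridge University Press, 2006.

\end{thebibliography}
\end{document}
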